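# The representation schema for affine Hecke algebras, proved by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of *Hecke modules from metaplectic ice*, by Brubaker, Buciumas, Bump and Friedberg, builds affine Hecke algebra modules from abstract intertwining operators. Their proof checks the braid relations case by case, using a computer for $C_2$ and $G_2$. The standard uniform approach rests on Bernstein's basis theorem. We give a short uniform proof that needs neither. Its one substantial step is that two polynomials of degree at most $N$ agree at $N+1$ points.

## 1. The theorem

Let $\Phi$ be a finite crystallographic root system in a weight lattice $\Lambda$. Let $\alpha_i$ be its simple roots, $s_i$ its simple reflections and $W$ its Weyl group. Only $W$-conjugates of simple roots will occur, so we may take $\Phi$ reduced. The group $W$ acts on $\widehat T=\operatorname{Hom}(\Lambda,\mathbb C^\times)$ by $(wz)^\lambda=z^{w^{-1}\lambda}$.

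For $i\ne j$ let $m_{ij}$ be the order of $s_is_j$. For a family of operators $X=(X_i)$ put
$$
\Delta_{ij}(X)=\underbrace{\cdots X_iX_jX_i}_{m_{ij}}\;-\;\underbrace{\cdots X_jX_iX_j}_{m_{ij}} .
$$

The parameter $v$ may be any complex number or an indeterminate. To cover both, let $v$ be an element of a commutative $\mathbb C$-algebra $K$, and work $K$-linearly. The *affine Hecke algebra* $\widetilde{\mathcal H}_v$ is generated by elements $T_i$ and the group algebra $K[\Lambda]=\bigoplus_\lambda K\theta_\lambda$, subject to the quadratic, braid and Bernstein relations
$$
T_i^2=(v-1)T_i+v,\qquad \Delta_{ij}(T)=0,\qquad
\theta_\lambda T_i-T_i\theta_{s_i\lambda}=(v-1)\frac{\theta_\lambda-\theta_{s_i\lambda}}{1-\theta_{-\alpha_i}} .
$$

Fix $z\in\widehat T$ that is *regular*, meaning that $z^\alpha\neq1$ for all $\alpha\in\Phi$. Let $M=\bigoplus_{w\in W}M_w$ be a direct sum of $K$-modules, and let $A_i$ be endomorphisms of $M$ with $A_iM_w\subseteq M_{s_iw}$. Define operators on $M$ by
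$$
T_i\phi=A_i\phi+\frac{(1-v)(wz)^{\alpha_i}}{1-(wz)^{\alpha_i}}\,\phi,
\qquad \theta_\lambda\phi=(wz)^\lambda\phi
\qquad(\phi\in M_w). \tag{1}
$$

**Theorem** ([BBBF, Theorems 1.1 and 1.2]). *Assume that*

- **(A1)** *on each $M_w$, the operator $A_i^2$ is the scalar $\dfrac{(1-vx)(1-vx^{-1})}{(1-x)(1-x^{-1})}$, where $x=(wz)^{\alpha_i}$;*
- **(A2)** *$\Delta_{ij}(A)=0$ for all $i\neq j$.*

*Then (1) defines a representation of $\widetilde{\mathcal H}_v$ on $M$.*

In the notation of [BBBF], our $\alpha_i$ is $\alpha_i^\vee$, our $M_w$ is $\mathcal M(w\mathbf z)$, and $A_i|_{M_w}$ is $\mathcal A_{s_i}^{w\mathbf z}$. The $M_w$ may be infinite-dimensional, the $A_i$ need not be invertible, and there is no restriction on $v$.

## 2. Earlier proofs, and what is new

The whole difficulty lies in the braid relation for the $T_i$. I know of two earlier ways to obtain it.

**Expansion in rank two.** The proof in [BBBF] multiplies out both sides. The cases $m_{ij}=2,3$ are done by hand, partly by the reader. The cases $m_{ij}=4,6$ are checked by a Sage program.

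**Comparison with a known module.** The shortest earlier route I know starts from Bernstein's theorem that the elements $T_w\theta_\lambda$ form a basis of $\widetilde{\mathcal H}_v$. This is proved through the affine Weyl group by Lusztig [L2, §3], and through alcove walks by Görtz [G]. It supplies principal series modules of dimension $|W|$.

Ram [R, proof of Proposition 2.7(e)] expands two braid products of intertwiners and evaluates them on a generic principal series. He deduces that their lower-order terms agree. In [R, Theorem 3.1] he constructs modules with one-dimensional weight spaces by formulas like (1), and his method adapts to the Theorem. The computer-free treatment of the metaplectic representation by Sahi, Stokman and Venkateswaran [SSV] also rests on the basis theorem.

One can instead compare with the Demazure–Lusztig operators, quoting their braid relations from [L1]. Either version imports the existence of a module with $\dim M_w=1$, and that case already contains the difficulty.

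**What is new.** The proof below uses no classification of root systems, no basis theorem and no auxiliary module, and it never multiplies out a braid product. It needs only the planar picture of a rank two root system and the bound on the number of zeros of a polynomial in one variable. It shows that (A1) alone implies
$$
\Delta_{ij}(T)=\Delta_{ij}(A). \tag{2}
$$
The hard half of the basis theorem then follows in a few lines (§4).

The contribution is the proof, since (2) is implicit in Ram's comparison. The operators $R_i(x)$ used below are the usual Baxterized generators. When the braid relation is assumed, our Lemma becomes the Yang–Baxter relation of Jimbo [J] and Cherednik [C]. Nakasuji and Naruse [NN, Proposition 1 and Remark 1] verify that relation by direct calculation, and remark that work of Kato suggests a uniform approach. Testing a Yang–Baxter equation at points where one factor is scalar is a familiar device, and cancellation along root divisors underlies [GKV]. The observation that makes the device work here, in all types at once, is that the factors which survive the cancellation form a palindrome.

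## 3. The proof

### Step 1. The Bernstein and quadratic relations

The $\theta_\lambda$ clearly define an action of $K[\Lambda]$. Fix $w$ and put $t=wz$. Since $(s_it)^\lambda=t^{s_i\lambda}$, we have $\theta_\lambda A_i=A_i\theta_{s_i\lambda}$. So $\theta_\lambda T_i-T_i\theta_{s_i\lambda}$ acts on $M_w$ by the scalar
$$
\frac{(1-v)t^{\alpha_i}}{1-t^{\alpha_i}}\,(t^\lambda-t^{s_i\lambda})
=(v-1)\frac{t^\lambda-t^{s_i\lambda}}{1-t^{-\alpha_i}} .
$$
This is the Bernstein relation.

For an *arbitrary* complex number $x$, define an operator on $M$ by
$$
R_i(x)=(1-x)T_i+(v-1)x .
$$
Thus $R_i(0)=T_i$, and $R_i(1)=v-1$ is a scalar. Definition (1) says that
$$
R_i(x)=(1-x)A_i\quad\text{on }M_w,\quad\text{when }x=(wz)^{\alpha_i}. \tag{3}
$$
For any $x\neq0$, multiplying out gives
$$
R_i(x^{-1})R_i(x)=(1-x)(1-x^{-1})\bigl(T_i^2-(v-1)T_i-v\bigr)+(1-vx)(1-vx^{-1}). \tag{4}
$$
Take $x=(wz)^{\alpha_i}$, so that $x^{-1}=(s_iwz)^{\alpha_i}$. By (3), the left side of (4) equals $(1-x)(1-x^{-1})A_i^2$ on $M_w$. Hence (A1) is equivalent to the quadratic relation. With that relation known, (4) becomes
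$$
R_i(x^{-1})R_i(x)=(1-vx)(1-vx^{-1})\qquad\text{for all }x\in\mathbb C^\times. \tag{5}
$$

### Step 2. A polynomial identity

Fix $i\ne j$ and put $m=m_{ij}$. The $2m$ roots in the plane of $\alpha_i$ and $\alpha_j$ lie on equally spaced rays. Number them cyclically as $\beta_k$, with indices modulo $2m$, so that the positive ones are $\beta_1=\alpha_i,\beta_2,\dots,\beta_m=\alpha_j$. Comparing angles gives
$$
\beta_{k+m}=-\beta_k,\qquad s_{\beta_k}(\beta_{k+l})=-\beta_{k-l}. \tag{6}
$$
In particular, $\beta_{k+l}+\beta_{k-l}$ is an integer multiple of $\beta_k$.

Write $\beta_k=p_k\alpha_i+q_k\alpha_j$ and put $x_k=x^{p_k}y^{q_k}$. For $x,y\in\mathbb C^\times$ it follows that
$$
x_{k+m}=x_k^{-1},\qquad\text{and}\qquad x_k=1\ \Longrightarrow\ x_{k+l}=x_{k-l}^{-1}\ \text{ for all }l. \tag{7}
$$
Finally, abbreviate alternating products by
$$
[a_1,\dots,a_n]_i=\cdots R_i(a_3)R_j(a_2)R_i(a_1),
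$$
and define $[a_1,\dots,a_n]_j$ by exchanging $i$ and $j$. An empty product is $1$.

**Lemma.** *If $T_i$ and $T_j$ satisfy the quadratic relation, then for all $x,y\in\mathbb C^\times$,*
$$
[x_1,\dots,x_m]_i-[x_m,\dots,x_1]_j=\Delta_{ij}(T)\prod_{k=1}^m(1-x_k). \tag{8}
$$

*Proof.* We first show that the left side vanishes if $x_k=1$ for some $1\le k\le m$. Exchanging the roles of $i$ and $j$ replaces $k$ by $m+1-k$, so we may assume $2k-1\le m$.

In each of the two products, the factors with arguments $x_1,\dots,x_{2k-1}$ form a consecutive block. The middle factor of the block is the scalar $v-1$. The two factors at distance $l$ from the middle have the same subscript, and by (7) they have reciprocal arguments. Applying (5) from the middle outwards, both blocks collapse to the same scalar
$$
\gamma=(v-1)\prod_{l=1}^{k-1}(1-vx_l)(1-vx_l^{-1}).
$$
The left side of (8) is therefore
$$
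\gamma\,\bigl([x_{2k},\dots,x_m]_j-[x_m,\dots,x_{2k}]_j\bigr).
$$
By (7) we have $x_{2k+l}=x_{-l}^{-1}=x_{m-l}$. So $(x_{2k},\dots,x_m)$ is a palindrome, and the difference is zero.

Now we count. Both sides of (8) are polynomials in $x,y$ with coefficients in the complex vector space $\operatorname{End}(M)$. Restrict them to a line $y=cx$, where $c>1$ is real. There $x_k=c^{q_k}x^{h_k}$, with $h_k=p_k+q_k\geq1$ for $1\le k\le m$. Both sides become polynomials in $x$ of degree at most
$$
N=h_1+\dots+h_m .
$$
The equation $x_k=1$ has $h_k$ distinct solutions, all of modulus $c^{-q_k/h_k}$. These $m$ moduli are distinct, because no two of $\beta_1,\dots,\beta_m$ are proportional. So both sides vanish at $N$ distinct nonzero points. At $x=0$ both sides equal $\Delta_{ij}(T)$. They agree at $N+1$ points, and hence on the whole line.

Letting $c$ vary, we see that for each $x\ne0$ the identity (8) holds for infinitely many $y$. It therefore holds for all $y$. ∎

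*Illustration.* In type $G_2$ the sequence $(x_1,\dots,x_6)$ is $(x,\,xy,\,x^2y^3,\,xy^2,\,xy^3,\,y)$. When $x_2=1$ it becomes $(y^{-1},1,y\mid y,y^2,y)$, a collapsing block followed by a palindrome.

### Step 3. The braid relations

By (6), we have $s_i\alpha_j=\beta_2$, $s_j\alpha_i=\beta_{m-1}$ and $s_is_j\beta_k=\beta_{k+2}$. Hence
$$
(\alpha_i,\ s_i\alpha_j,\ s_is_j\alpha_i,\dots)=(\beta_1,\beta_2,\beta_3,\dots),\qquad
(\alpha_j,\ s_j\alpha_i,\ s_js_i\alpha_j,\dots)=(\beta_m,\beta_{m-1},\beta_{m-2},\dots).
$$

Fix $w$ and put $t=wz$. Take $x=t^{\alpha_i}$ and $y=t^{\alpha_j}$, so that $x_k=t^{\beta_k}$. As we apply $A_i,A_j,A_i,\dots$ to a vector of $M_w$, it passes through $M_w,M_{s_iw},M_{s_js_iw},\dots$. The successive arguments in (3) are
$$
t^{\alpha_i}=x_1,\qquad (s_it)^{\alpha_j}=x_2,\qquad (s_js_it)^{\alpha_i}=x_3,\quad\dots
$$
If we start with $A_j$ instead, they are $x_m,x_{m-1},\dots,x_1$. So on $M_w$ the identity (8) reads
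$$
\Delta_{ij}(A)\prod_{k=1}^m(1-x_k)=\Delta_{ij}(T)\prod_{k=1}^m(1-x_k).
$$
Since $z$ is regular, the product is a nonzero complex number. Cancelling it proves (2) on every $M_w$. Now (A2) gives $\Delta_{ij}(T)=0$, and the Theorem is proved. ∎

## 4. By-products

Nothing in this section is needed for the Theorem.

**The converse.** Step 1 shows that (A1) is equivalent to the quadratic relations. Given (A1), equation (2) shows that (A2) is equivalent to the braid relations. So the two assumptions are also necessary, as remarked in [BBBF, §1].

**Unequal parameters.** Replace $v$ by $v_i$ in every formula attached to the index $i$, where $v_i=v_j$ whenever $m_{ij}$ is odd. The only point to recheck is that the two blocks in the Lemma give the same scalar. For odd $m$ nothing has changed. For even $m$, the factor with argument $x_l$ has the same subscript in both products, so the scalars again agree. The Theorem therefore holds with unequal parameters.

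**Bernstein's basis theorem.** The comparison method of §2 assumes the following statement. Here it is a consequence. For each $w\in W$ choose a reduced word, and let $T_w$ be the corresponding product of the $T_i$.

**Corollary.** *The elements $T_w\theta_\lambda$, for $w\in W$ and $\lambda\in\Lambda$, are linearly independent in $\widetilde{\mathcal H}_v$.*

*Proof.* Fix a regular $z$. For a positive root $\beta$ put $a(\beta)=1$. For a negative root $\beta$, let $a(\beta)$ be the scalar in (A1) at $x=z^\beta$. Take $M_w=Ke_w$, free of rank one, and set
$$
A_ie_w=a(w^{-1}\alpha_i)\,e_{s_iw}.
$$
Then (A1) holds. So does (A2), because both products send $e_w$ to $\prod_{k=1}^m a(w^{-1}\beta_k)\,e_{uw}$, where $u$ is the longest element of $\langle s_i,s_j\rangle$. By the Theorem, $M$ is an $\widetilde{\mathcal H}_v$-module.

If $\ell(s_iw)>\ell(w)$, then $w^{-1}\alpha_i$ is positive and $A_ie_w=e_{s_iw}$. Hence $T_we_1$ equals $e_w$ plus a combination of vectors $e_{w'}$ with $\ell(w')<\ell(w)$. The vectors $T_we_1$ are therefore independent.

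Suppose that $\sum_wT_wf_w=0$ with $f_w\in K[\Lambda]$. Applying this to $e_1$ gives $f_w(z)=0$ for all $w$. Regular points are Zariski dense in $\widehat T$, so every $f_w$ is zero. ∎
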